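\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Julia sets which are hard at every scale]{Real quadratic Julia sets with poly-time parameters can be hard at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complexity lower bounds, Julia sets, parabolic implosion, renormalization.}
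\subjclass[2010]{68Q17, 37F50 and 37E05.}

\begin{document}

\begin{abstract}
We prove that for every computable function $T(n)$ there is a real number $c$, computable in polynomial time, such that any algorithm drawing the Julia set of $z^2+c$ with $n$ bits of precision needs more than $T(n)$ steps for \emph{all} large $n$. The bound persists if a new program of length up to $\kappa n$ is allowed for each $n$, where $\kappa>0$ is an absolute constant. Complex parameters with the same properties are dense in the boundary of the Mandelbrot set. Earlier lower bounds for computable Julia sets held only along a sequence of precisions, and came with no bound on the cost of computing the parameter.
\end{abstract}

\maketitle

\section{Introduction}

Many Julia sets $J_c$ of quadratic maps $f_c(z)=z^2+c$ can be drawn in polynomial time by a machine with an oracle for $c$. This was proved for hyperbolic maps by Braverman \cite{Br1} and Rettinger \cite{Ret}, for parabolic maps by Braverman \cite{Br2}, and for the Feigenbaum map and almost every real $c$ by Dudko and Yampolsky \cite{DY1,DY2}.

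Computable Julia sets of arbitrarily high complexity have been found in three settings. Binder, Braverman and Yampolsky \cite{BBY1} constructed examples with Siegel disks and computable parameters. Rojas and Yampolsky \cite{RY} constructed examples with real $c\in(-1.75,0)$. Dudko and Yampolsky \cite{DY3} showed that a topologically generic quadratic with a Cremer fixed point is an example.

These theorems have two limitations in common. First, they say that each algorithm is slow along \emph{some sequence} of precisions $n_i$. The sequence may be very sparse, and nothing is asserted about the other values of $n$. Second, they do not bound the cost of computing $c$, and so do not tell us whether a parameter which is easy to compute can have a Julia set which is hard to draw. The closest result on the second point is due to Braverman and Yampolsky \cite{BY}. Assuming a conjecture in complex dynamics, they produced a poly-time parameter with a non-computable Julia set. Their construction uses Siegel disks, and does not apply to real parameters.

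We remove both limitations at once.

\begin{thm}\label{t:intro}
For every computable $T:\NN\to\NN$ there is a poly-time computable $c\in(-1.75,0)$ such that $J_c$ is computable, but every algorithm which computes it, with or without an oracle for $c$, takes time greater than $T(n)$ for all but finitely many $n$.
\end{thm}

The Main Theorem, stated in the next section, says more. The lower bound is available for arbitrary $T$, so it contains the theorem of \cite{RY}. It holds against programs whose length grows linearly with $n$, and the parameter can be placed near any point of the boundary of the Mandelbrot set. It also implies that no piece of $J_c$ is easy to draw.

From \cite{RY} we take the basic mechanism: the phase of a parabolic implosion is visible in $J_c$, although it is determined by remote digits of $c$. Different phases are told apart in \cite{RY,DY3} by qualitative arguments. Our first new ingredient is a quantitative one. It recovers $N$ bits of the phase from a picture with $O(N)$ bits of precision, uniformly along an infinite sequence of nested implosions, and regardless of how remote the digits are. The second is an algorithm which follows a near-parabolic orbit for $k$ steps in time polynomial in $\log k$. This is what makes $c$ easy to compute.

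\section{Preliminaries}

\subsection*{Computational complexity of sets}

We work in the model used in \cite{RY}. Write $D(z,r)$ for an open disk, $\DD_r=D(0,r)$, and $\dist_H$ for the Hausdorff distance. An \emph{oracle} for $c\in\CC$ is a function $\phi$ on $\NN=\{1,2,\dots\}$ with
$$\phi(m)\in2^{-m}\ZZ[i]\quad\text{and}\quad|\phi(m)-c|<2^{-(m-1)}.$$
The number $c$ is \emph{poly-time} if it has an oracle which is computable in time polynomial in $m$. A \emph{program} is a binary string describing an oracle Turing machine, in a fixed encoding which can be simulated with polynomial overhead. A query for $\phi(m)$ costs $m$ steps.

\begin{defn}
A \emph{pixel of size $n$} is a point $z\in2^{-n}\ZZ[i]\cap\overline\DD_2$. Let $K\subset\overline\DD_2$ be a nonempty compact set. A program $M$ with oracle $\phi$ \emph{decides} $z$ in time $t$ if on input $(z,n)$ it outputs a bit within $t$ steps, and this bit is $1$ when $z$ is at distance less than $2^{-n}$ from $K$, and $0$ when the distance exceeds $2\cdot2^{-n}$. Here distance is measured in the maximum norm. The program \emph{draws $K$ with precision $n$ in time $t$} if it decides each pixel of size $n$ in time $t$.
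\end{defn}

If $M$ draws $K$, the set $P$ of pixels with output $1$ satisfies, in the Euclidean metric,
\begin{equation}\label{e:picture}
\dist_H(P,K)<3\cdot2^{-n}.
\end{equation}
An algorithm \emph{computes} $J_c$ if it draws $J_c$ with every precision, given any oracle for $c$. Its running time $T_M(n)$ is the worst case over pixels and oracles. A lower bound for one oracle is therefore a lower bound for $T_M$.

\subsection*{Quadratic Julia sets and the statement of the main result}

We refer to \cite{Mil} for background in complex dynamics. The Julia set $J_c$ is the boundary of the set $K_c$ of points with bounded orbits. A parameter is \emph{Misiurewicz} if $0$ is strictly preperiodic. Such parameters are dense in the boundary of the Mandelbrot set, and one of them is $-1.5436\ldots\in(-1.75,0)$.

The map $f_c$ is \emph{infinitely renormalizable} if for infinitely many $p$ the iterate $f_c^p$ has a quadratic-like restriction around $0$ with connected Julia set. In this case $K_c\subset\overline\DD_2$ has empty interior \cite[Theorem 8.1]{McM1}, and hence $J_c$ is computable with an oracle for $c$ \cite{BBY2}.

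\begin{main}
There is an absolute constant $\kappa>0$ with the following property. For each Misiurewicz parameter $c_*$ and each $\delta>0$ there is $n_0$ such that, given any $T:\NN\to\NN$, one can find an infinitely renormalizable parameter $c\in D(c_*,\delta)$ and an oracle $\phi$ for $c$ satisfying:
\begin{enumerate}
\item for every $n\ge n_0$, no program of length at most $\kappa n$ with oracle $\phi$ draws $J_c$ with precision $n$ in time $T(n)$;
\item if $T$ is computable, then $\phi(m)$ is computable in time polynomial in $m$;
\item if $c_*$ is real, then $c$ and $\phi$ are real.
\end{enumerate}
\end{main}

Thus a program $M$ of length $|M|$ which computes $J_c$ has $T_M(n)>T(n)$ for all $n\ge\max(n_0,|M|/\kappa)$. This gives Theorem~\ref{t:intro}. There is also a local version.

\begin{corollary}\label{c:local}
One can require in addition that for every open set $V$ meeting $J_c$, every program $M$ and all large $n$, some pixel of size $n$ in $V$ is not decided by $M$ with oracle $\phi$ in time $T(n)$.
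\end{corollary}

\section{Proof of the Main Theorem}

We will find $c$ in a nested sequence of parameter disks. On each of them a rescaled iterate of $f_c$ is close to the quadratic family itself, and the next disk is produced by imploding the parabolic parameter which corresponds to $-7/4$. Nested implosions of this parameter appear in \cite{Hin}, and were used for a complexity bound on attractors in \cite{RY2}.

\subsection{Parabolic implosion}

\begin{defn}
Let $0<\eta<1/10$. An \emph{$\eta$-window} is a tuple $W=(p,s,b,t)$ with $p\in\NN$, $s,b,t\in\QQ[i]$, $0<|s|\le1$ and $t\ne0$, such that the disk $\Pi(W)=\{b+t\la:|\la|\le2\}$ lies in $\DD_3$, and the family $F_\la(z)=s^{-1}f^p_{b+t\la}(sz)$ satisfies
$$|F_\la(z)-z^2-\la|\le\eta\qquad\text{for }|z|\le5,\ |\la|\le2.$$
The window is \emph{real} if $s,b,t$ are real.
\end{defn}

The polynomial $F_\la$ is even, and its restriction $\DD_3\cap F_\la^{-1}(\DD_4)\to\DD_4$ is quadratic-like. For $c=b+t\la\in\Pi(W)$ put
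$$d_c(z)=\dist(z,s^{-1}J_c).$$
The set $s^{-1}J_c$ contains the repelling cycles of this restriction, so it meets $\DD_3$, and $d_c\le6$ on $\DD_3$. It is completely invariant under $F_\la$. Hence, if $H$ is an iterate of $F_\la$ and $|H'|\le A$ on $D(z,r)$, then
\begin{equation}\label{e:pull}
d_c(z)\ge\min\{r,\ d_c(H(z))/A\}.
\end{equation}

Our model map is $Q=f_{-7/4}$. Its third iterate $G=Q^3$ satisfies
\begin{equation}\label{e:factor}
G(z)-z=\left(z^2-z-\tfrac74\right)\left(z^3+\tfrac12z^2-\tfrac94z-\tfrac18\right)^2.
\end{equation}
The roots $\alpha\approx-0.055$, $\alpha_1\approx-1.747$, $\alpha_2\approx1.302$ of the cubic form a parabolic cycle which attracts the critical orbit. We have $G''(\alpha)<0$ and
$$\partial_\la f^3_\la(\alpha)\big|_{\la=-7/4}=1+2\alpha_2+4\alpha_1\alpha_2\ne0.$$
The map $G$ is increasing on $[\alpha,0]$, and $G^n(0)\searrow\alpha$. We also need the repelling fixed point $a=\frac12-\sqrt2$ of $Q$.

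Consider an $\eta$-window with $\eta$ small, and let $G_\la=F_\la^3$. For $\la$ in a fixed small disk around $-7/4$ there is a unique point $\alpha(\la)$ near $\alpha$ at which $G_\la'=1$. In the coordinate $u=\frac12G_\la''(\alpha(\la))(z-\alpha(\la))$, the map $G_\la$ becomes
\begin{equation}\label{e:normal}
u\mapsto u+\eps(\la)+u^2+\gamma(\la)u^3+O(u^4).
\end{equation}
As $\eta\to0$, all these holomorphic functions of $\la$ converge uniformly to their counterparts for the quadratic family. So $\eps$ has a unique zero $\la_*$ near $-7/4$, and $\eps'(\la_*)$ is bounded away from $0$. Set $r(W)=b+t\la_*$, and for large $k\in\NN$ define
$$\la_k(\theta)=\la_*+\frac{\pi^2}{\eps'(\la_*)}\Big(\frac1{k^2}+\frac{2\theta}{k^3}\Big),\qquad h(z,\theta)=G^k_{\la_k(\theta)}(z).$$
We call $\theta$ the \emph{phase} of the parameter $c=b+t\la_k(\theta)$.

For $G$ itself, let $\gamma_0$ be the cubic coefficient in \eqref{e:normal} and let $w=-1/u$. Normalize the attracting and repelling Fatou coordinates by
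$$\Psi_A-w-(\gamma_0-1)\log w\to0,\qquad\Psi_R-w-(\gamma_0-1)\log(-w)\to0,$$
as $w\to\infty$ in the sectors $|\arg w|\le\pi/4$ and $|\arg(-w)|\le\pi/4$ respectively. We use the following classical facts. The function $\Psi_A$ extends to the basin $\mathcal B\ni0$ of $\alpha$ under $G$, maps it onto $\CC$, and has countably many critical values. The inverse of $\Psi_R$ extends to an entire function $\psi$ with $\psi(\zeta+1)=G(\psi(\zeta))$. The critical values of $\psi$ lie on the critical orbit of $Q$, so $\psi'\ne0$ on $\psi^{-1}(J(Q))$. Both functions commute with complex conjugation. The Douady--Lavaurs maps are
$$g(z,\theta)=\psi(\Psi_A(z)+\theta),\qquad z\in\mathcal B,\ \theta\in\CC.$$

\begin{lemma}\label{l:model}
There is $\theta_*\in\RR$ such that:
\begin{itemize}
\item[(a)] at the point $(0,\theta_*)$ we have $g=a$, $g_\theta\ne0$ and $g_{zz}\ne0$;
\item[(b)] there are $v_0\in J(Q)$ and $z_1,z_2\in\mathcal B$ with $g(z_\nu,\theta_*)=v_0$ and $g_z(z_\nu,\theta_*)\ne0$, for which the numbers $\xi_\nu=g_\theta(z_\nu,\theta_*)$, $\nu=1,2$, are linearly independent over $\RR$.
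\end{itemize}
\end{lemma}

\begin{proof}
(a) The interval $\psi(\RR)$ is forward invariant under $G$ and contains a point of $(a,\alpha)$. If it omitted $a$, then by \eqref{e:factor} the orbit of this point would decrease strictly to $a$, which is impossible as $a$ is repelling. So $\psi(w_*)=a$ for some $w_*\in\RR$. Put $\theta_*=w_*-\Psi_A(0)$. We have $\psi'(w_*)\ne0$, and $0$ is a simple critical point of $\Psi_A$ because it is not periodic.

(b) Since $\psi(w_*+1)=a$, there is a conformal germ $\Gamma$ with $\Gamma(w_*)=w_*+1$ and $\psi\circ\Gamma=\psi$. It has $|\Gamma'(w_*)|=1/|G'(a)|<1$. If $\Gamma'$ were constant, $\psi$ would be invariant under an affine contraction, and hence constant. Therefore, near $w_*$, the set where $\Gamma'$ is real is a finite union of analytic arcs.

If a nonempty relatively open subset of a Julia set lies in a smooth curve, then the Julia set lies in a circle or a line \cite[Theorem 2]{BE}. This is not so for $J(Q)$, which contains three real points and a non-real one. Since $J(Q)$ is perfect, there are thus uncountably many $w_1\in\psi^{-1}(J(Q))$ near $w_*$ with $\Gamma'(w_1)\notin\RR$. Choose one such that, with $w_2=\Gamma(w_1)$, neither $w_\nu-\theta_*$ is a critical value of $\Psi_A$. Take $z_\nu\in\Psi_A^{-1}(w_\nu-\theta_*)$ and $v_0=\psi(w_1)$. Then $\xi_1/\xi_2=\psi'(w_1)/\psi'(w_2)=\Gamma'(w_1)\notin\RR$.
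\end{proof}

Fix $\mu>0$ such that
\begin{equation}\label{e:mu}
\max_{\nu=1,2}|\Re(\zeta\xi_\nu)|\ge3\mu|\zeta|\qquad\text{for all }\zeta\in\CC.
\end{equation}
For a disk $E$, let $2E$ be the concentric disk of twice the radius. Fix closed disks $E_0,E_1,E_2,\Theta$ with rational centers and radii, whose interiors contain $0,z_1,z_2,\theta_*$ respectively. We take $E_0$ centered at $0$ and $\Theta$ centered on $\RR$. We take the disks so small that:
\begin{itemize}
\item $g$ is defined and $|g|<3$ on $\Omega=(2E_0\cup2E_1\cup2E_2)\times2\Theta$;
\item $g(0,\cdot)$ is univalent on $2\Theta$;
\item for $\nu=1,2$ and $\theta\in2\Theta$, the map $g(\cdot,\theta)$ is univalent on $2E_\nu$, and $|g_\theta-\xi_\nu|<\mu$ there.
\end{itemize}

\medskip\noindent\textbf{Conventions.}
The constants $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on choices attached to $Q$. Besides $k$, a second large integer $N$ will appear below. We write $o(1)$ for a quantity which tends to $0$ as $\eta\to0$ and $k,N\to\infty$, uniformly over all $\eta$-windows. Statements about windows are asserted for all sufficiently small $\eta$ and all sufficiently large $k$ and $N$. \emph{No relation between $k$ and $N$ is assumed.}

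\medskip
The convergence in the next statement is the theorem of Douady and Lavaurs \cite{Dou,Lav}, in a form uniform in the map (cf.\ \cite{Shi}). We also need a bound on the intermediate iterates, so we include a proof. It uses the familiar method of approximate Fatou coordinates, as in \cite{BSU}.

\begin{prop}\label{p:transit}
We have $h=g+o(1)$ on $\Omega$. Moreover, for $(z,\theta)\in\Omega$ and $\la=\la_k(\theta)$, the first $3k$ iterates of $z$ under $F_\la$ lie in $\DD_3$, and
\begin{equation}\label{e:orbit}
|G_\la^i(z)-\alpha(\la)|\le\frac{C}{1+\min(i,k-i)},\qquad0\le i\le k.
\end{equation}
\end{prop}

\begin{proof}
Write $\gamma=\gamma(\la)$ and $\eps(\la)=\om^2$ with $\Re\om>0$. Then $\ell=\pi/\om=k-\theta+O(1/k)$. Substitute $u=U(w)=-\om\cot\om w$, so that $U'=\om^2+U^2$. Consider the region
$$\Sigma=\{w:|\arg w|\le\pi/4,\ |\arg(\ell-w)|\le\pi/4\},$$
and let $\varrho=\min(|w|,|\ell-w|)$. For $w\in\Sigma$ we have $|\sin\om w|\asymp|\om|\varrho$. Thus $U$ and $\om$ are $O(1/\varrho)$, while $|U'|\asymp\varrho^{-2}$, $U''=2UU'$ and $U'''=O(\varrho^{-4})$. When $\varrho$ is large, the same bounds hold within distance $2$ of $w$. The map \eqref{e:normal} then lifts to $w\mapsto w+\zeta$, where $\zeta$ is the solution near $1$ of
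$$U'\zeta+UU'\zeta^2=U'+\gamma U^3+O(\varrho^{-4}).$$
Since $U^3/U'=U+\om\sin\om w\cos\om w$, this gives
$$\zeta=1+\beta(w)+O(\varrho^{-2}),\qquad\beta=(\gamma-1)U+\gamma\om\sin\om w\cos\om w.$$
Here $\beta=O(1/\varrho)$ and $\beta'=O(\varrho^{-2})$. The function
$$\Phi(w)=w+(\gamma-1)\log\frac{\sin\om w}{\om}-\frac\gamma2\sin^2\om w$$
has derivative $1-\beta$. Consequently
\begin{equation}\label{e:abel}
\Phi(w+\zeta)=\Phi(w)+1+O(\varrho^{-2}),\qquad\Phi(w)=w+O(\log\varrho).
\end{equation}

Fix a large $m$. Let $e_m$ denote errors which are bounded by a null sequence in $m$, once $\eta$ is small and $k$ is large in terms of $m$. As $\om\to0$ we have $U(w)\to-1/w$ and $\om^{-1}\sin\om w\to w$ locally uniformly. Comparing with the orbit of $z$ under $G$, we see that $G_\la^m(z)$ has a lift $w_m=m+O(\log m)$ with $\Phi(w_m)=\Psi_A(z)+m+e_m$.

Let $w_i$ be the subsequent lifts, and $n_i=\min(i,k-i)$. We claim that for $m\le i\le k-m$,
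\begin{equation}\label{e:ind}
|w_i-i|\le n_i/10,\qquad\Phi(w_i)=\Phi(w_m)+i-m+O(1/m).
\end{equation}
Suppose that the first inequality holds up to $i-1$. Then $w_j\in\Sigma$ and $\varrho(w_j)\asymp n_j$ for $m\le j\le i$. Summing the first formula of \eqref{e:abel} gives the second assertion for $i$. The second formula of \eqref{e:abel} then gives $|w_i-i|\le C\log n_i\le n_i/10$, since $m$ is large. This proves the claim.

Now put $w'=w_{k-m}-\ell=-m+O(\log m)$. We have $U(w_{k-m})=U(w')$ and $\sin\om w_{k-m}=-\sin\om w'$, so \eqref{e:ind} yields
$$\Psi_R(G_\la^{k-m}(z))=\Phi(w_{k-m})-\ell+e_m=\Psi_A(z)+\theta-m+e_m.$$
The last $m$ iterates of $G_\la$ are uniformly close to those of $G$. Hence $h(z,\theta)=\psi(\Psi_A(z)+\theta+e_m)+o(1)$. As $m$ was arbitrary, $h=g+o(1)$.

For the remaining assertions use one fixed large $m$. The middle part of the orbit stays near the parabolic cycle, and satisfies \eqref{e:orbit} by \eqref{e:ind}. The initial part stays near $K_{-7/4}\subset\overline\DD_2$. The final part follows an orbit of $Q$ which ends in $g(\Omega)\subset\DD_3$, and such an orbit lies in $\DD_3$.
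\end{proof}

\subsection{Windows inside a window}

New windows come from the rescaling argument of Eckmann and Epstein \cite{EE}, Douady and Hubbard \cite{DH}, and McMullen \cite{McM2}. It was combined with parabolic implosion in \cite{DBDS}. We need the following version, which has an error bound on a large domain.

\begin{lemma}\label{l:rescale}
Let $H(z,\theta)$ and $\chi(v,\theta)$ be holomorphic and bounded by $A$ on $\DD_\rho\times D(\theta_1,\rho)$, with $H$ even in $z$ and $\chi$ univalent in $v$. Suppose that at $(0,\theta_1)$ we have $H=\chi$, $|H_{zz}|\ge1/A$ and $|H_\theta-\chi_\theta|\ge1/A$. Evaluating at this point, set
$$\sigma=\frac{2\chi_v}{H_{zz}},\qquad\tau=\frac{\chi_v}{H_\theta-\chi_\theta}.$$
Define $R$ by $\chi(R(z,\theta),\theta)=H(z,\theta)$. There are $\rho_1,C_1>0$, depending only on $\rho$ and $A$, such that for $|Z|^2,|\Lambda|\le\rho_1/|\sigma|$ the left side below is defined, and
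\begin{equation}\label{e:rescale}
\left|\sigma^{-1}R(\sigma Z,\theta_1+\sigma\tau\Lambda)-Z^2-\Lambda\right|\le C_1|\sigma|\left(|Z|^4+|\Lambda|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants depend on $\rho$ and $A$. Let $e=|\chi_v(0,\theta_1)|$, so that $|\sigma|\asymp|\tau|\asymp e$. Put $\zeta=z^2/\sigma$ and $\vartheta=(\theta-\theta_1)/\tau$, and suppose that $|\zeta|,|\vartheta|\le2\rho_1$.

The function $\log(C/|\chi_v(0,\theta)|)$ is positive and harmonic. By Harnack's inequality it differs from its value at $\theta_1$ by $O(\rho_1e\log(C/e))=O(\rho_1)$. For small $\rho_1$ we get $|\chi_v(0,\theta)|\ge e/2$, and by Koebe's theorem the image of $\chi(\cdot,\theta)$ contains $D(\chi(0,\theta),\rho e/8)$. On the other hand, $|H(z,\theta)-\chi(0,\theta)|\le C\rho_1e$.

Thus for small $\rho_1$ the map $R$ is defined and bounded by $\rho$. Being even in $z$, it is a holomorphic function of $(\zeta,\vartheta)$ on the bidisk of radius $2\rho_1$. At the origin it vanishes, and both partial derivatives equal $1$. Cauchy's estimates give $R=\zeta+\vartheta+O(|\zeta|^2+|\vartheta|^2)$ on the bidisk of radius $\rho_1$. Substitute $\zeta=\sigma Z^2$ and $\vartheta=\sigma\Lambda$.
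\end{proof}

\begin{lemma}\label{l:start}
For every Misiurewicz parameter $c_*$ and all $\delta>0$, $0<\eta<1/10$, there is an $\eta$-window $W$ with $\Pi(W)\subset D(c_*,\delta)$. It can be taken real if $c_*$ is real.
\end{lemma}

\begin{proof}
Let $f^m_{c_*}(0)$ be a repelling periodic point, and let $y(c)$ be its holomorphic continuation. Put $H(z,c)=f_c^m(z)$. Then $H_{zz}(0,c_*)\ne0$, and by the transversality theorem of Douady and Hubbard \cite[Chapter V]{DH} the function $H(0,c)-y(c)$ has a simple zero at $c_*$.

Choose an iterated preimage of $0$ in a linearizing neighborhood of $y(c_*)$. If $c_*$ is real, it can be chosen real. Otherwise all iterates would be monotone on a subinterval of $J_{c_*}\cap\RR$, contradicting the expansion of the orbifold metric.

Compose the corresponding inverse branch at $0$ with $n$ iterates of the inverse of the return map at $y(c)$. We obtain inverse branches $\chi_n(v,c)$ of iterates of $f_c$, which converge to $y(c)$ uniformly on a fixed bidisk around $(0,c_*)$. By Hurwitz's theorem, $H(0,c)=\chi_n(0,c)$ has a unique solution $c_n$ near $c_*$, and $c_n\to c_*$. Lemma~\ref{l:rescale} applies at $c_n$ with uniform constants, $R$ is an iterate of $f_c$, and $\sigma,\tau\to0$. For large $n$, take $(s,b,t)$ to be a sufficiently close rational approximation of $(\sigma,c_n,\sigma\tau)$. In the real case these numbers are real by symmetry.
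\end{proof}

We now construct $2^N$ windows inside a given window $W$. The branch $\iota(v)=-\sqrt{v+7/4}$ of $Q^{-1}$ maps the domain $\CC\setminus((-\infty,-\frac74]\cup[\frac{21}{16},\infty))$ into itself, with $a$ as an attracting fixed point. So $\iota^n\to a$ locally uniformly on this domain, which contains $0$ and $-a$.

Let $D=D(a,\frac1{10})$ and $D'=\DD_{1/10}$. Fix $q$ so large that $\iota^q$ on $\overline D\cup\overline{D'}$, and $\iota^{q-1}\circ(-\iota)$ on $\overline D$, take values in $D$ and have derivatives less than $1/2$ in modulus. For $\la=\la_k(\theta)$, $\theta\in2\Theta$, these two maps persist as inverse branches $\iota_0,\iota_1$ of $F^q_\la$ with the same properties. They depend holomorphically on $\theta$, their derivatives are bounded away from $0$, and the corresponding orbits lie in $\DD_3$. As they are different branches, $\iota_0(D)\cap\iota_1(D)=\emptyset$.

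For a word $x=x_1\dots x_N\in\{0,1\}^N$ put
$$\chi_x(\cdot,\theta)=\iota_0^N\circ\iota_{x_1}\circ\dots\circ\iota_{x_N}\circ\iota_0:D'\to D.$$
For fixed $\theta$ these maps have disjoint images, all within $2^{-N}$ of the fixed point of $\iota_0$. In particular $\chi_x=a+o(1)$. By Proposition~\ref{p:transit},
$$h(0,\theta)-\chi_x(0,\theta)=g(0,\theta)-a+o(1)\quad\text{on }2\Theta.$$
So this function is uniformly bi-Lipschitz on $\Theta$, and has there a unique zero $\theta_x=\theta_*+o(1)$.

By Lemma~\ref{l:model}(a), Lemma~\ref{l:rescale} applies to $h$ and $\chi_x$ at $\theta_x$ with absolute constants, and $R=F_\la^{3k+q(2N+1)}$. The resulting numbers $\sigma_x,\tau_x$ are comparable in modulus to $\partial_v\chi_x(0,\theta_x)$, so
\begin{equation}\label{e:sigma}
|\tau_x|\asymp|\sigma_x|,\qquad2^{-CN}\le|\sigma_x|\le C4^{-N}.
\end{equation}
For $y\ne x$ the bi-Lipschitz property gives $|\theta_x-\theta_y|\asymp|\chi_x(0,\theta_x)-\chi_y(0,\theta_x)|$. Koebe's theorem and the disjointness of the images then show that
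\begin{equation}\label{e:sep}
|\sigma_x|/C\le|\theta_x-\theta_y|\le C2^{-N}.
\end{equation}

Define $\hat s=s\sigma_x$, and define $\hat b,\hat t$ by the identity $\hat b+\hat t\Lambda=b+t\la_k(\theta_x+\sigma_x\tau_x\Lambda)$. Let $p_x=p(3k+q(2N+1))$, and take $s_x,b_x,t_x\in\QQ[i]$ with
\begin{equation}\label{e:round}
|s_x-\hat s|\le2^{-N}|\hat s|,\qquad|b_x-\hat b|\le2^{-N}|\hat t|,\qquad|t_x-\hat t|\le2^{-N}|\hat t|.
\end{equation}
Any such choice will do; a specific one is made in Proposition~\ref{p:alg}. We call the tuples $W_x=(p_x,s_x,b_x,t_x)$ the \emph{$(k,N)$-children} of $W$.

By \eqref{e:rescale}, \eqref{e:sigma} and \eqref{e:round}, the family of $W_x$ is within $C2^{-N}$ of $z^2+\la$ for $|z|\le5$, $|\la|\le2$. So \emph{the children are again $\eta$-windows}, once $N$ is large in terms of $\eta$. If $W$ is real, then $\la_*,\theta_x,\sigma_x,\tau_x$ are real by symmetry, and we take the children real. We have $\Pi(W_x)\subset\Pi(W)$, and every $c\in\Pi(W_x)$ and its phase $\theta$ satisfy
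\begin{equation}\label{e:child}
|\theta-\theta_x|\le\tfrac52|\sigma_x\tau_x|,\qquad|c-r(W)|\le Ck^{-2}<1/k.
\end{equation}
Finally, we record a consequence of Proposition~\ref{p:transit} and the choice of the branches:
\begin{itemize}
\item[$(*)$] one step of the family of $W_x$, starting in $\DD_5$, corresponds to an orbit segment of $F_\la$ which lies in $\DD_3$.
\end{itemize}

\subsection{Reading the phase from a picture}

We want to recover $x$ from a picture of $J_c$, $c\in\Pi(W_x)$. This would be hopeless if the picture were solid black on the scale of the window. We therefore keep track of a disk which misses the Julia set.

\begin{defn}
A window $W$ \emph{has $N$-holes} if for each $c\in\Pi(W)$ there is $z$ with $|z|\le4$ and $d_c(z)\ge2^{-N/2}$.
\end{defn}

Every window has $N$-holes for all large $N$. Indeed, $s\DD_3$ meets $J_c$ and so contains an escaping point. Escaping is an open condition on the pair (point, parameter), and $\Pi(W)$ is compact.

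\begin{lemma}\label{l:move}
Fix an open disk $V$ meeting $J(Q)$. If $W$ has $N$-holes and $c$ has phase in $\Theta$, then $V$ meets $s^{-1}J_c$, and contains a point $v$ with $d_c(v)\ge2^{-N/2}/C$.
\end{lemma}

The constant and the thresholds for $\eta$ and $k$ depend on $V$. We will use only two disks $V$, both determined by $Q$.

\begin{proof}
Take a disk $V'\Subset V$ meeting $J(Q)$, and $m$ with $Q^m(V')\supset\overline\DD_4$. Each $z\in\overline\DD_4$ has a backward orbit of length $m$ under $Q$ which ends in $V'$. After the first step, this orbit lies in $\DD_{5/2}$. Since $F_\la=Q+o(1)$ on $\DD_5$, applying Rouch\'e's theorem $m$ times gives a backward orbit of $z$ under $F_\la$ at distance $o(1)$ from it. This orbit ends in $V$.

For the first assertion take $z\in s^{-1}J_c$. For the second take $z$ with $d_c(z)\ge2^{-N/2}$. As $|F_\la'|\le9$ on $\DD_4$, inequality \eqref{e:pull} gives $d_c(v)\ge9^{-m}2^{-N/2}$ at the end $v$ of the orbit.
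\end{proof}

\begin{lemma}\label{l:holes}
If $W$ has $N$-holes, then its $(k,N)$-children have $2N$-holes.
\end{lemma}

\begin{proof}
Let $c\in\Pi(W_x)$ have phase $\theta=\theta_x+\sigma\tau\Lambda$, where $\sigma=\sigma_x$, $\tau=\tau_x$ and $|\Lambda|\le5/2$. Put
$$\hat F(Z)=\frac{R(\sigma Z,\theta)}\sigma,\qquad\hat d(Z)=\frac{d_c(\sigma Z)}{|\sigma|},\qquad e(Z)=\min\Big\{1,\frac{\hat d(Z)}{\max(1,|Z|)}\Big\}.$$
Fix $\rho_2>0$ with $\DD_{\rho_2}\subset E_0$, $9\rho_2\le\rho_1$ and $82C_1\rho_2<1/6$. Fix a disk $V\Subset g(\DD_{\rho_2},\theta_*)$ around $a$. Since $\theta=\theta_*+o(1)$, we have $V\subset h(\DD_{\rho_2},\theta)$. Pull back by $h$ the point given by Lemma~\ref{l:move}, and divide by $\sigma$. By \eqref{e:pull} we obtain $Y_0$ with
$$|Y_0|\le\rho_2/|\sigma|,\qquad e(Y_0)\ge2^{-N/2}/C.$$

Suppose that $3\le|Y|\le\rho_2/|\sigma|$. On the disk $|Z|\le3\sqrt{|Y|}$, estimate \eqref{e:rescale} gives
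$$|\hat F(Z)-Z^2-\Lambda|\le82C_1|\sigma||Y|^2<|Y|/6.$$
On the circle $|Z|^2=2|Y|$ we have $|Z^2+\Lambda-Y|\ge|Y|-5/2\ge|Y|/6$. By Rouch\'e's theorem there is $Z$ with $\hat F(Z)=Y$ and $|Z|<\sqrt{2|Y|}$. Cauchy's estimate gives $|\hat F'|\le C\sqrt{|Y|}$ on $D(Z,\sqrt{|Y|})$. By \eqref{e:pull},
$$\hat d(Z)\ge\min\Big\{\sqrt{|Y|},\frac{\hat d(Y)}{C\sqrt{|Y|}}\Big\},\qquad\text{and hence}\qquad e(Z)\ge e(Y)/C.$$

Starting from $Y_0$, repeat this step until the point enters $\DD_3$. Each step at least halves $\log(|Y|/2)$, and $|Y_0|\le2^{CN}$, so there are $O(\log N)$ steps. We end with $Z\in\DD_3$ such that $\hat d(Z)\ge2^{-N/2}N^{-C}\ge2^{1-N}$. By \eqref{e:round}, the point $\hat sZ/s_x$ lies in $\DD_4$, at distance at least $2^{-N}$ from $s_x^{-1}J_c$.
\end{proof}

Let $E=E_1\cup E_2$. There is an absolute integer $L$ such that, if $c$ has phase $\theta\in\Theta$, then
\begin{equation}\label{e:L}
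d_c(z)/L\le d_c(h(z,\theta))\le L\,d_c(z)\qquad\text{for }z\in E.
\end{equation}
Indeed, $h(\cdot,\theta)$ is conformal and uniformly bi-Lipschitz on a disk of definite radius around $z$, the set $s^{-1}J_c$ is completely invariant, and both distances are at most $6$. We measure the failure of \eqref{e:L} at a trial phase $\theta'$ by
$$S_c(\theta')=\max_{z\in E}\ \max\big\{d_c(z)-L\,d_c(h(z,\theta')),\ \ d_c(h(z,\theta'))-L\,d_c(z)\big\}.$$
The next proposition is the main geometric step. A change of phase moves points near $v_0$ in two independent directions, according to whether they come from $E_1$ or from $E_2$. One of these motions, or its reverse, must push a point of the Julia set into a hole.

\begin{prop}\label{p:score}
Suppose that $W$ has $N$-holes and $c\in\Pi(W_x)$. Then
$$S_c(\theta_y)\ge S_c(\theta_x)+2^{-CN}\qquad\text{for all }y\ne x.$$
\end{prop}

\begin{proof}
Let $\theta$ be the phase of $c$. By \eqref{e:L}, $S_c(\theta)\le0$. The function $S_c$ is uniformly Lipschitz on $\Theta$, so \eqref{e:child} gives $S_c(\theta_x)\le C|\sigma_x|^2$. Let $\Delta=\theta_y-\theta$. By \eqref{e:sep} and \eqref{e:child},
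$$|\sigma_x|/C\le|\Delta|\le C2^{-N}.$$
In view of \eqref{e:sigma}, it is enough to show that $S_c(\theta_y)\ge\mu|\Delta|/(2L)$.

Fix $r>0$ with $D(v_0,4r)\subset g(E_\nu,\theta_*)$ for $\nu=1,2$. Then both $h(E_\nu,\theta)$ and $h(E_\nu,\theta_y)$ contain $D(v_0,3r)$. Lemma~\ref{l:move} provides $v\in D(v_0,r)$ with $2^{-N/2}/C\le d_c(v)<2r$. Let $v'\in D(v_0,3r)$ be a point of $s^{-1}J_c$ nearest to $v$, and let $e=(v-v')/|v-v'|$.

Suppose that $\zeta\in\CC$ satisfies
\begin{equation}\label{e:push}
|\zeta|\le C|\Delta|,\qquad\Re(\bar e\zeta)\ge\mu|\Delta|.
\end{equation}
Since $|\Delta|/d_c(v)\le C2^{-N/2}$, we have
$$|v-v'-\zeta|\le d_c(v)-\Re(\bar e\zeta)+\frac{|\zeta|^2}{2d_c(v)}\le d_c(v)-\frac{\mu|\Delta|}2.$$
Therefore $d_c(v'+\zeta)\ge\mu|\Delta|/2$.

By \eqref{e:mu} there is $\nu$ with $|\Re(\bar e\Delta\xi_\nu)|\ge3\mu|\Delta|$. By Proposition~\ref{p:transit}, $|h_\theta-\xi_\nu|<2\mu$ on $E_\nu\times\Theta$, so
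$$|h(z,\theta_y)-h(z,\theta)-\Delta\xi_\nu|\le2\mu|\Delta|\qquad\text{for }z\in E_\nu.$$

If $\Re(\bar e\Delta\xi_\nu)>0$, take $z\in E_\nu$ with $h(z,\theta)=v'$. Then $d_c(z)=0$, and $h(z,\theta_y)=v'+\zeta$ with $\zeta$ as in \eqref{e:push}. Thus $S_c(\theta_y)\ge\mu|\Delta|/2$.

If $\Re(\bar e\Delta\xi_\nu)<0$, take $z\in E_\nu$ with $h(z,\theta_y)=v'$. Now $h(z,\theta)=v'+\zeta$ with $\zeta$ as in \eqref{e:push}, and \eqref{e:L} gives $d_c(z)\ge\mu|\Delta|/(2L)$. As $d_c(h(z,\theta_y))=0$, we get $S_c(\theta_y)\ge\mu|\Delta|/(2L)$.
\end{proof}

\subsection{Fast iteration near a parabolic point}

The digits of $c$ begin to differ from those of $r(W)$ at a position of order $\log k$, while $h$ is an iterate of order $k$. To compute these digits in polynomial time, we cannot evaluate $h$ step by step. For an exactly parabolic map, Braverman \cite{Br2} computes long iterates from their power series. For perturbed maps we extrapolate from a short piece of the orbit. Finite differences of iterates are used in a related way by Gelfreich and Vieiro \cite{GV}, to approximate near-identity maps by flows.

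\begin{lemma}\label{l:jump}
Let $H$ be holomorphic on $D(z,2r)$, with $|H(y)-y|\le e$ there, and let $1\le n\le r/(12e)$. Put $\nabla_j=\sum_{i=0}^j(-1)^{j-i}\binom jiH^i(z)$. Then $H^n$ is $2$-Lipschitz on $D(z,r/2)$, and for every $m\in\NN$,
$$\Big|H^n(z)-\sum_{j=0}^{\min(m,n)}\binom nj\nabla_j\Big|\le2r\cdot2^{-m}.$$
\end{lemma}

\begin{proof}
On $D(z,r)$ the iterate $H^n$ is defined and within $r/12$ of the identity, which gives the Lipschitz bound. Let $\mathcal Du=u\circ H-u$, and fix $1\le j\le n$. If $u$ is holomorphic and bounded by $A$ on $D(z,\rho)$, $r<\rho\le2r$, then Cauchy's estimate gives $|\mathcal Du|\le2jeA/r$ on $D(z,\rho-r/j)$. Apply this $j$ times, starting with $u(y)=y-z$. We get $|\nabla_j|\le2r(2je/r)^j$. As $\binom nj\le(3n/j)^j$, it follows that $\binom nj|\nabla_j|\le2r\cdot2^{-j}$. The lemma now follows from Newton's formula $H^n(z)=\sum_{j=0}^n\binom nj\nabla_j$.
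\end{proof}

Let $\|W\|$ be the sum of $p$ and the bit lengths of $s,b,t$. Note that $\|W_x\|\ge k$, so the time bounds below are far smaller than $\|W_x\|$ when $k$ is large.

\begin{prop}\label{p:alg}
There are an absolute integer $B_0$ and algorithms which, given an $\eta$-window $W$ and integers $k,N$, do the following. Here $X=\|W\|+\log_2k+2^N$.
\begin{itemize}
\item[(a)] Given $x$, output a child $W_x$, written in binary, in time polynomial in $X$.
\item[(b)] Given $x$ and $m$, compute $r(W_x)$ with error at most $2^{-m}$, in time polynomial in $X+m$.
\item[(c)] Given a nonempty finite set $P\subset\QQ[i]$, output a word in $\{0,1\}^N$, in time polynomial in $X$ and the bit length of $P$. If $W$ has $N$-holes and $\dist_H(P,J_c)\le|s|2^{-B_0N}$ for some $c\in\Pi(W_x)$, then this word is $x$.
\end{itemize}
Also, $r(W)$ can be computed with error $2^{-m}$ in time polynomial in $\|W\|+m$.
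\end{prop}

\begin{proof}
The algorithms have finitely many rational constants built in, all attached to $Q$ and independent of $W$, $k$ and $N$.

\smallskip\noindent\emph{Step 1: the family $F$ and the parameter $\la_*$.}
For $|z|\le5$ and $|\la|\le2$ we evaluate $F_\la(z)$ by iterating $f_c$ $p$ times. This orbit is bounded by an absolute constant, because its last point is, and $|f_c(y)|\ge|y|$ for $|y|\ge3$. So each iterate loses $O(1)$ bits, and $m$ bits of $F_\la(z)$ take time polynomial in $\|W\|+m$.

Derivatives of bounded holomorphic functions are computed from difference quotients, using $O(m)$ bits of the values. The equations $G_\la'(z)=1$ and $\eps(\la)=0$ are small perturbations of fixed equations with simple roots. Newton's iteration, with the derivative replaced by a fixed rational approximation, is then a uniform contraction, and gives $m$ bits of the root in $O(m)$ steps. Thus $\alpha(\la)$, $\la_*$ and $\eps'(\la_*)$ are computed in polynomial time from \emph{any} subroutine which evaluates $F$. This proves the last assertion, and also lets us evaluate $\la_k$ and its inverse.

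\smallskip\noindent\emph{Step 2: the map $h$.}
Let $z\in E_0\cup E$, $\theta\in\Theta$ and $\la=\la_k(\theta)$. Put $n_i=\min(i,k-i)$. Suppose that we know an approximation $y$ of $G_\la^i(z)$ with error less than $1/(4k)$. If $n_i$ is below a suitable absolute constant, we apply $G_\la$ once. Otherwise let $r=1/n_i$. By \eqref{e:normal}, \eqref{e:orbit} and $|\eps(\la)|\le Ck^{-2}$, the map $G_\la$ is within $Cn_i^{-2}$ of the identity on $D(y,2r)$. Lemma~\ref{l:jump} then lets us advance by $\lfloor n_i/C'\rfloor\ge1$ iterates in one move, where $C'>1$ is absolute.

Under these moves $i$ grows geometrically until it passes $k/2$, and after that $k-i$ decays geometrically. So we reach $i=k$ in $O(\log k)$ moves. Each move multiplies the previous error by at most a constant. It is therefore enough to make each move with error $2^{-m'}$, where $m'=m+O(\log k)$. This requires at most $m'+1$ iterates of $G_\la$, computed with $O(m'\log k)$ bits to allow for the binomial coefficients. Hence $m$ bits of $h(z,\theta)$ take time polynomial in $\|W\|+\log k+m$.

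\smallskip\noindent\emph{Step 3: assertions} (a) \emph{and} (b).
The map $\chi_x$ is a composition of $O(N)$ inverse branches of $F_\la$. Each is uniformly close to a branch of $\pm\sqrt{v+7/4}$ away from the branch point, and is evaluated by Newton's iteration. We find $O(N)$ bits of $\theta_x$ by minimizing $|h(0,\theta)-\chi_x(0,\theta)|$ over a grid of $2^{O(N)}$ points in $\Theta$. We then compute $O(N)$ bits of $\sigma_x$ and $\tau_x$. Since $|\hat t|\asymp|t|k^{-3}|\sigma_x|^2$, by \eqref{e:sigma} these data, with $O(N+\log k)$ bits of $\la_*$ and $\eps'(\la_*)$, suffice to achieve \eqref{e:round}. For real $W$ we keep only real parts. This proves (a).

The family of $W_x$ has the value
$$\frac s{s_x}\,F^{q(2N+1)}_{\la_k(\theta)}\Big(h\Big(\frac{s_x}sz,\theta\Big)\Big)$$
at $(z,\la')$, where $\theta$ is the phase of $b_x+t_x\la'$. By Step 2 and $(*)$, we can compute $m$ bits of it in time polynomial in $X+m$. Using this as the subroutine in Step 1, applied to $W_x$, proves (b).

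\smallskip\noindent\emph{Step 4: assertion} (c).
For each $y\in\{0,1\}^N$ evaluate the formula for $S_c(\theta_y)$, with $d_c$ replaced by $\dist(\cdot,s^{-1}P)$ and $E$ replaced by a $2^{-B_0N}$-dense grid. Compute all quantities with error at most $2^{-B_0N}$, and output a word for which the result is smallest. If $P$ is as in (c), each result is within $C2^{-B_0N}$ of $S_c(\theta_y)$. For $B_0$ large, Proposition~\ref{p:score} shows that the output is $x$.
\end{proof}

\subsection{Constructing Julia sets which are hard at every scale}

As in \cite{RY}, we let the programs run with an oracle for a parabolic parameter, and afterwards perturb it by an amount which they had no time to detect. We have exponentially many distinguishable perturbations, so one choice defeats all short programs on a whole block of precisions. The blocks do not depend on the size of the perturbations, and they cover all large integers.

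Fix $\eta$, and then thresholds for $k$ and $N$, so that all the results above hold. If $T$ is computable, let $T^*(n)$ be the running time of a fixed algorithm for $T(n)$. Otherwise let $T^*=0$. We will construct $\eta$-windows $W_j=(p_j,s_j,b_j,t_j)$ such that, with $N_j=2^jN_0$, the window $W_j$ has $N_j$-holes and $W_{j+1}$ is one of its $(k_j,N_j)$-children.

\medskip\noindent\textbf{Base of induction.}
Take $W_0$ from Lemma~\ref{l:start}. Choose $N_0$ larger than both thresholds, and so large that $W_0$ has $N_0$-holes and $|s_0|\ge2^{-N_0}$. By \eqref{e:sigma} and \eqref{e:round} we will have $|s_j|\ge2^{-CN_j}$, whichever $k_j$ and children are chosen. So there is an absolute integer $B$ such that
\begin{equation}\label{e:B}
3\cdot2^{-BN_j}\le|s_j|2^{-B_0N_j}\qquad\text{for all }j.
\end{equation}
Increase $N_0$ so that $BN2^{N/2+1}<2^N$ for all $N\ge N_0$. Set
$$\kappa=\frac1{4B},\qquad n_0=BN_0,\qquad I_j=\{n:BN_j\le n<2BN_j\},\qquad m_{-1}=0.$$
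The blocks $I_j$ partition the integers $n\ge n_0$, and $\kappa n\le N_j/2$ for $n\in I_j$. None of these choices depends on $T$.

\medskip\noindent\textbf{Step of induction.}
Suppose that $W_j$ has been constructed, and that $\phi(m)$ is defined for $m\le m_{j-1}$. Put
\begin{equation}\label{e:m}
m_j=m_{j-1}+\|W_j\|+2^{N_j}+\sum_{n\in I_j}\big(T(n)+T^*(n)\big),\qquad k_j=2^{m_j}.
\end{equation}
For $m_{j-1}<m\le m_j$, compute $r(W_j)$ with error $2^{-m-2}$. We use Proposition~\ref{p:alg}(b), applied to $W_{j-1}$, if $j\ge1$, and the last assertion of that proposition if $j=0$. Round the result to a nearest point of $2^{-m}\ZZ[i]$, or of $2^{-m}\ZZ$ in the real case, and call it $\phi(m)$. Then
\begin{equation}\label{e:phi}
|\phi(m)-r(W_j)|<2^{-m}.
\end{equation}

Consider all pairs $(M,n)$, where $M$ is a program of length at most $N_j/2$ and $n\in I_j$. Run $M$ for $T(n)$ steps on each pixel of size $n$. Since $T(n)\le m_j$, it reads only values of $\phi$ which are already defined. Let $P(M,n)$ be the set of pixels on which it outputs $1$. If this set is nonempty, feed it to the algorithm of Proposition~\ref{p:alg}(c), together with $W_j,k_j,N_j$.

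There are at most $BN_j2^{N_j/2+1}<2^{N_j}$ pairs, so some word in $\{0,1\}^{N_j}$ is never returned. Let $x^j$ be the lexicographically first such word, and let $W_{j+1}$ be the corresponding $(k_j,N_j)$-child of $W_j$. It has $N_{j+1}$-holes by Lemma~\ref{l:holes}.

\medskip\noindent\textbf{The limit parameter.}
The closed disks $\Pi(W_j)\subset D(c_*,\delta)$ are nested. By \eqref{e:child} they shrink to a point $c$, and $|c-r(W_j)|<2^{-m_j}$. Together with \eqref{e:phi}, this shows that $\phi$ is an oracle for $c$. If $c_*$ is real then all the windows are real, which gives (3).

Let $F^{(j)}$ be the map of the family of $W_j$ which corresponds to $c$. Applying $(*)$ repeatedly, we see that for every $i>j$ the orbit of $0$ under $F^{(j)}$ stays in $\DD_3$ for $p_i/p_j$ steps. So it stays there forever, and the quadratic-like restriction of $F^{(j)}$ has a connected Julia set. Hence $f_c$ is infinitely renormalizable.

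To prove (1), suppose that $n\in I_j$, and that a program $M$ of length at most $\kappa n$ draws $J_c$ with precision $n$ in time $T(n)$. Then the pair $(M,n)$ was considered at step $j$. By \eqref{e:picture} and \eqref{e:B},
$$\dist_H(P(M,n),J_c)\le|s_j|2^{-B_0N_j}.$$
Since $c\in\Pi(W_{j+1})$, the algorithm of Proposition~\ref{p:alg}(c) returned the word $x^j$ for this pair. This contradicts the choice of $x^j$.

To prove (2), assume that $T$ is computable. For $m_{j-1}<m\le m_j$, the value $\phi(m)$ is obtained from the results of the earlier steps in time polynomial in $m$. For $j=0$ this holds because $W_0$ is fixed. For $j\ge1$ it follows from Proposition~\ref{p:alg}(b), since
$$\|W_{j-1}\|+\log_2k_{j-1}+2^{N_{j-1}}\le2m_{j-1}<2m.$$
Next, the whole of step $j$ takes time polynomial in $m_j$, uniformly in $j$. It consists of evaluating $T$ on $I_j$, computing at most $m_j$ values of $\phi$, running $2^{O(N_j)}$ simulations of at most $m_j$ steps each, and making at most $2^{N_j}$ calls to Proposition~\ref{p:alg} with $X\le2m_j$. Here $2^{N_j}\le m_j$.

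On input $m$, proceed through $j=0,1,2,\dots$ as follows. First decide whether $m_j<m$. This takes time polynomial in $m$: by \eqref{e:m}, if the algorithm for $T$ has not halted on some $n\in I_j$ after $m$ steps, then $m_j\ge m$. If $m_j<m$, carry out step $j$ and go on to $j+1$. Otherwise $m_{j-1}<m\le m_j$, and we output $\phi(m)$, for which the value of $m_j$ is not needed. At most $m$ steps of the induction are carried out, so the total time is polynomial in $m$. This completes the proof of the Main Theorem. \qed

\begin{proof}[Proof of Corollary~\ref{c:local}]
Apply the Main Theorem to
$$T_1(n)=\Big(2^n\max_{i\le2n}T(i)\Big)^n,$$
which is at least $T(n)$, and is computable if $T$ is. Given $V$, choose a rational open disk $V'$ meeting $J_c$ with $2V'\subset V$, and choose $m$ with $f_c^m(V'\cap J_c)=J_c$.

Let $l$ be a constant, and suppose that $M$ decides all pixels of size $n+l$ in $V$ in time $T(n+l)$. Let $P$ be the set of such pixels in $2V'$ with output $1$. For large $n$, each point of $P$ is within $3\cdot2^{-n-l}$ of $J_c$, and each point of $V'\cap J_c$ is within the same distance of $P$. If $l$ is large in terms of $m$, it follows that $\dist_H(f_c^m(P),J_c)<2^{-n}/10$.

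A single program, independent of $n$, can list $P$ by running $M$, approximate $f_c^m(P)$ using the oracle, and so decide any pixel of size $n$. Its running time is polynomial in $2^nT(n+l)$. For large $n$ this time is less than $T_1(n)$, and the length of the program is less than $\kappa n$, contradicting (1).
\end{proof}

\begin{thebibliography}{DBDS}

\bibitem[BSU]{BSU} E. Bedford, J. Smillie and T. Ueda, \emph{Semi-parabolic bifurcations in complex dimension two}, Comm. Math. Phys. 350 (2017).

\bibitem[BE]{BE} W. Bergweiler and A. Eremenko, \emph{Meromorphic functions with linearly distributed values and Julia sets of rational functions}, Proc. Amer. Math. Soc. 137 (2009); arXiv:0808.3800.

\bibitem[BBY1]{BBY1} I. Binder, M. Braverman and M. Yampolsky, \emph{On computational complexity of Siegel Julia sets}, Comm. Math. Phys. 264 (2006), 317--334.

\bibitem[BBY2]{BBY2} I. Binder, M. Braverman and M. Yampolsky, \emph{Filled Julia sets with empty interior are computable}, Found. Comput. Math. 7 (2007), 405--416.

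\bibitem[Br1]{Br1} M. Braverman, \emph{Hyperbolic Julia sets are poly-time computable}, Electron. Notes Theor. Comput. Sci. 120 (2005), 17--30.

\bibitem[Br2]{Br2} M. Braverman, \emph{Parabolic Julia sets are polynomial time computable}, Nonlinearity 19 (2006), 1383--1401.

\bibitem[BY]{BY} M. Braverman and M. Yampolsky, \emph{Constructing non-computable Julia sets}, Proc. 39th ACM Symposium on Theory of Computing, 2007.

\bibitem[Dou]{Dou} A. Douady, \emph{Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. 49 (1994), 91--138.

\bibitem[DBDS]{DBDS} A. Douady, with X. Buff, R. Devaney and P. Sentenac, \emph{Baby Mandelbrot sets are born in cauliflowers}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.

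\bibitem[DY1]{DY1} A. Dudko and M. Yampolsky, \emph{Poly-time computability of the Feigenbaum Julia set}, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1404.1236.

\bibitem[DY2]{DY2} A. Dudko and M. Yampolsky, \emph{Almost every real quadratic polynomial has a poly-time computable Julia set}, Found. Comput. Math. 18 (2018); arXiv:1702.05768.

\bibitem[DY3]{DY3} A. Dudko and M. Yampolsky, \emph{On computational complexity of Cremer Julia sets}, arXiv:1907.11047.

\bibitem[EE]{EE} J.-P. Eckmann and H. Epstein, \emph{Scaling of Mandelbrot sets generated by critical point preperiodicity}, Comm. Math. Phys. 101 (1985), 283--289.

\bibitem[GV]{GV} V. Gelfreich and A. Vieiro, \emph{Interpolating vector fields for near identity maps and averaging}, Nonlinearity 31 (2018); arXiv:1711.01983.

\bibitem[Hin]{Hin} B. Hinkle, \emph{Parabolic limits of renormalization}, Ergodic Theory Dynam. Systems 20 (2000); arXiv:math/9707223.

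\bibitem[Lav]{Lav} P. Lavaurs, \emph{Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques}, Thesis, Universit\'e Paris-Sud, 1989.

\bibitem[McM1]{McM1} C. McMullen, \emph{Complex dynamics and renormalization}, Princeton Univ. Press, 1994.

\bibitem[McM2]{McM2} C. McMullen, \emph{The Mandelbrot set is universal}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000.

\bibitem[Mil]{Mil} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[Ret]{Ret} R. Rettinger, \emph{A fast algorithm for Julia sets of hyperbolic rational functions}, Electron. Notes Theor. Comput. Sci. 120 (2005).

\bibitem[RY1]{RY} C. Rojas and M. Yampolsky, \emph{Real quadratic Julia sets can have arbitrarily high complexity}, Found. Comput. Math. 21 (2021); arXiv:1904.06204.

\bibitem[RY2]{RY2} C. Rojas and M. Yampolsky, \emph{Computational intractability of attractors in the real quadratic family}, Adv. Math. 349 (2019); arXiv:1703.04660.

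\bibitem[Shi]{Shi} M. Shishikura, \emph{Bifurcation of parabolic fixed points}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000.

\end{thebibliography}

\end{document}
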